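\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{typearea}
\usepackage{enumerate}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\iso{\stackrel{\simeq}{\longrightarrow}}
\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\HH{{\mathbb H}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\cU{{\mathcal U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
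\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[Isomorphisms between Milnor fibres]{Isomorphisms between Milnor fibres of\\ weighted homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Milnor fibre $\{f=1\}$ of a weighted homogeneous polynomial with an isolated singularity is a smooth affine variety. We study what its isomorphism class remembers of $f$, in any number $n\ge 3$ of variables.

We show that it determines the sum of the weights and the characteristic polynomial of the monodromy, even though isomorphisms need not commute with the monodromy or respect the natural completions. When the sum of the weights exceeds~$1$, both invariants are read from the $p$-torsion, for large primes $p$, of the equivariant cohomology of a space of Laurent series.

It follows that the hypersurface $x_1^{a_1}+\dots+x_n^{a_n}+1=0$, where all $a_i\ge 2$, determines its exponents up to order. This settles a question of Gurjar, Chitayat and Hajra, whose answer was known for $n\le 3$.
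\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CH26}, Michael Chitayat and Buddhadev Hajra consider the smooth fibres of the Pham--Brieskorn polynomials. They raise the following question, and attribute its case $n=3$ to R.~V.~Gurjar.
\begin{quote}
Question. Let $a_1,\dots,a_n,b_1,\dots,b_n\ge 2$ be integers. If the complex affine varieties given by $x_1^{a_1}+\dots+x_n^{a_n}+1=0$ and by $x_1^{b_1}+\dots+x_n^{b_n}+1=0$ are isomorphic, is $(b_1,\dots,b_n)$ a permutation of $(a_1,\dots,a_n)$?
\end{quote}

Without the constant term, the exponents can be recovered from the singular point. With it, there is no singular point left, and the question is whether the smoothing still remembers the singularity.

The answer is positive for $n\le 2$ (see the introduction of \cite{CH26}). The main theorem of \cite{CH26} is a positive answer for $n=3$. Its proof divides the triples of exponents into four classes and relies on the birational geometry of surfaces and on the weighted graphs of their boundaries. The present article treats all dimensions at once, and in fact deals with arbitrary weighted homogeneous polynomials having an isolated singularity.

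We work over $\C$. By a \emph{weighted homogeneous singularity} we mean a polynomial $f\in\C[x_1,\dots,x_n]$ whose set of critical points is $\{0\}$, together with positive integers $w_1,\dots,w_n,d$ such that $f(z^{w_1}x_1,\dots,z^{w_n}x_n)=z^df(x)$. Its \emph{weights} are the numbers $q_i=w_i/d$, and we put
\[s(f)=q_1+\dots+q_n,\qquad F_f=\{x\in\A^n\mid f(x)=1\}.\]
The number $s(f)$ is the \emph{minimal exponent} of the singularity, and $F_f$ is its \emph{Milnor fibre}. The \emph{monodromy} is the automorphism $h$ that multiplies $x_i$ by $\exp(2\pi\sqrt{-1}\,q_i)$ for each $i$. We write $\Delta_f$ for its characteristic polynomial on $H_{n-1}(F_f,\Q)$.

\begin{theorem}\label{Thm:Main}
Let $f$ and $g$ be weighted homogeneous singularities in $n\ge 3$ variables, such that the algebraic varieties $F_f$ and $F_g$ are isomorphic. Then:
\begin{enumerate}[$(1)$]
\item\label{Main:s} The minimal exponents $s(f)$ and $s(g)$ are equal.
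\item\label{Main:Delta} The characteristic polynomials $\Delta_f$ and $\Delta_g$ are equal.
\item\label{Main:small} If $s(f)\le 1$, the hypersurfaces $f=0$ and $g=0$ are isomorphic.
\end{enumerate}
\end{theorem}

No compatibility between the isomorphism and the two monodromies is assumed. Note also that the rational mixed Hodge structure of $F_f$ determines neither $s(f)$ nor $\Delta_f$. For instance, $H^2(F_f,\Q)\simeq\Q(-1)^{8}$ for both $f=x^2+y^2+z^9$ and $f=x^2+y^3+z^5$.

The case $s(f)\le 1$ follows from a classical kind of argument, in the spirit of Iitaka's logarithmic forms \cite{Iit77}: the volume form of $F_f$ singles out the divisor at infinity of the weighted projective completion. We give the details in Section~\ref{Sec:Small}. The substance of Theorem~\ref{Thm:Main} is the case $s(f)>1$. There the divisor at infinity is in general not intrinsic, and $F_f$ can have automorphisms of arbitrarily large degree (Remark~\ref{Rem:Aut}).

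To treat this case, we replace the boundary by the set of all arcs that run to infinity. In Section~\ref{Sec:Loops}, we attach to $f$ a graded $\Z[u]$-module $\cH^*(f)$. It is a renormalised equivariant cohomology of the set of $x\in\C((t))^n$ such that $f(x)\in 1+t\C[[t]]$, on which the circle acts by rotating~$t$. We check that this module depends only on the variety $F_f$. In Section~\ref{Sec:Torsion}, we compute it from strata indexed by integers $T\ge 0$. For $T\ge 1$, the $T$-th stratum contributes the cohomology of a cyclic group of order $T$, starting near the degree $2(s(f)-1)T$. For a large prime $p$, the $p$-torsion that survives multiplication by $u^n$ can therefore change only near the multiples of $2(s(f)-1)p$. The position of the first change gives $s(f)$, and the sizes of the successive changes give the traces of the powers of $h$.

Several ideas here come from earlier work. Spaces of formal loops and their relative dimension theory are studied in \cite{KV04,Dri06}. Finite-dimensional algebraic approximations of loop spaces serve as models for Floer theory in \cite{CJS95,Giv95}, and $\cH^*(f)$ is modelled on equivariant symplectic homology. Symplectic homology has been used to distinguish the links of many Pham--Brieskorn and compound Du Val singularities as contact manifolds \cite{KvK16,EL23}, and $\Z/p$-equivariant localisation in Floer theory is developed in \cite{SZ21}. For arcs centred at the singular point, rather than at infinity, the relation with the Lefschetz numbers of the monodromy is due to Denef and Loeser \cite{DL02}; see also \cite{McL19,BFLN22}. Our computation imitates the stationary phase method for oscillatory integrals over local fields \cite{Igu00}, with half-spaces in place of additive characters, as in the Fourier--Sato transform \cite{KS90}. The proofs themselves use no Floer theory.

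\bigskip

When the weights of $f$ are reciprocals of integers, the two invariants of Theorem~\ref{Thm:Main} are enough to recover them. Recall that, after a change of coordinates, the weights of any weighted homogeneous singularity can be chosen to be at most $\frac12$ \cite{Sai71}.

\begin{theorem}\label{Thm:Weights}
Let $f$ and $g$ be weighted homogeneous singularities in $n\ge3$ variables. Suppose that the weights of $f$ are $\frac1{a_1},\dots,\frac1{a_n}$ for some integers $a_i\ge 2$, and that those of $g$ are at most $\frac12$. If $F_f$ and $F_g$ are isomorphic, then the weights of $g$ are $\frac1{a_1},\dots,\frac1{a_n}$, up to order.
\end{theorem}

\begin{corollary}\label{Cor:Gurjar}
Let $n\ge 3$ and let $a_1,\dots,a_n,b_1,\dots,b_n\ge2$ be integers. The hypersurfaces
\[x_1^{a_1}+\dots+x_n^{a_n}+1=0\quad\text{and}\quad x_1^{b_1}+\dots+x_n^{b_n}+1=0\]
are isomorphic if and only if $(b_1,\dots,b_n)$ is a permutation of $(a_1,\dots,a_n)$.
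\end{corollary}

\begin{corollary}\label{Cor:Homog}
Let $f$ and $g$ be weighted homogeneous singularities in $n\ge 3$ variables, with isomorphic Milnor fibres. If $f$ is homogeneous of degree $d$ and the weights of $g$ are at most $\frac12$, then $g$ is also homogeneous of degree $d$.
\end{corollary}

The question above thus has a positive answer for every $n$. Theorem~\ref{Thm:Weights} and its corollaries are proved in Section~\ref{Sec:Weights}. That $\Delta_f$ distinguishes Pham--Brieskorn polynomials from one another was already known \cite{YS78}; the new point is that $\Delta_f$ is an invariant of the variety $F_f$.

\bigskip

Section~\ref{Sec:Related} contains two further consequences.

$(i)$ Kraft's Complement Problem \cite{Kra96} has a positive answer for pairs of Pham--Brieskorn hypersurfaces of $\A^n$, $n\ge 3$ (Proposition~\ref{Prop:Complement}).

$(ii)$ Hypersurfaces as in Corollary~\ref{Cor:Gurjar} determine their exponents over every field of characteristic zero, with arbitrary non-zero coefficients (Proposition~\ref{Prop:Fields}).

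\section{Preliminaries}\label{Sec:Prelim}

Throughout the text, $f$ is a weighted homogeneous singularity in $n\ge 3$ variables. When no confusion is possible, we write $F=F_f$ and $s=s(f)$. Every variable occurs in $f$ and $f$ has no linear term, so $0<q_i<1$ for each $i$. Whenever the powers of $\rho$ make sense, we write $\rho^{q}\cdot x=(\rho^{q_1}x_1,\dots,\rho^{q_n}x_n)$, so that $f(\rho^q\cdot x)=\rho f(x)$. Homology and cohomology have integer coefficients.

\subsection{Milnor fibres and monodromy}\label{SubSec:Milnor}
For each integer $b\ge1$, put
\[I(b)=\{i\mid q_ib\in\Z\},\qquad n_b=|I(b)|,\qquad m_b=\prod_{i\in I(b)}\Big(1-\frac1{q_i}\Big).\]
The fixed space of $h^b$ in $\C^n$ is the coordinate subspace $\C^{I(b)}$. Let $f_b$ be the restriction of $f$ to this subspace, and let $F_b=\{f_b=1\}$. As $f$ is $h^b$-invariant, the derivatives $\partial_if$ with $i\notin I(b)$ vanish on $\C^{I(b)}$, so $f_b$ has no critical point other than the origin. By \cite[Theorem~6.5 and Lemma~9.4]{Mil68} and \cite[Theorem~1]{MO70}, the variety $F_b$ has the homotopy type of a wedge of $|m_b|$ spheres of dimension $n_b-1$. Its only non-zero reduced homology group is thus the lattice
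\[L_b=\widetilde H_{n_b-1}(F_b),\]
and $m_b=1-\chi(F_b)$. If $I(b)$ is empty, these statements hold with $F_b=\emptyset$, $L_b=\Z$ and $m_b=1$. We denote by $\kappa_b$ the rank of the sublattice of $h$-invariants of $L_b$, and put
\[\varepsilon_b=(-1)^{n_b}\kappa_b .\]
Since $I(1)$ is empty, we have $\varepsilon_1=1$.

\begin{lemma}\label{Lem:Traces}
Each of the following determines the other two: the polynomial $\Delta_f$, the sequence $(m_b)_{b\ge1}$, and the sequence $(\varepsilon_b)_{b\ge1}$.
\end{lemma}

\begin{proof}
The Lefschetz number of an automorphism of finite order is the Euler characteristic of its fixed locus. The fixed locus of $h^k$ in $F_b$ is $F_{\gcd(b,k)}$, whence
\[(-1)^{n_b}\tr(h^k\mid L_b)=m_{\gcd(b,k)}.\]
For $b=d$, this reads $\tr(h^k\mid H_{n-1}(F))=(-1)^nm_k$, and knowing all these traces amounts to knowing $\Delta_f$. For arbitrary $b$, we have $h^b=\mathrm{id}$ on $F_b$, and averaging over $k$ gives
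\[b\,\varepsilon_b=m_b+\sum_{k=1}^{b-1}m_{\gcd(b,k)}.\]
By induction on $b$, the two sequences determine each other.
\end{proof}

The vector field $\Theta=\sum q_ix_i\partial_i$ satisfies $\Theta(f)=f$, so it is transverse to $F$. Contracting $dx=dx_1\wedge\dots\wedge dx_n$ with $\Theta$ therefore gives a nowhere vanishing regular $(n-1)$-form $\omega_f$ on $F$. It is the residue of $dx/(f-1)$.

\begin{lemma}\label{Lem:Units}
The polynomial $f$ is irreducible, and every invertible regular function on $F_f$ is constant. In particular, every isomorphism $\varphi\colon F_f\iso F_g$ satisfies $\varphi^*\omega_g=\gamma\,\omega_f$ for some $\gamma\in\C^*$.
\end{lemma}

\begin{proof}
If $f$ were the product of two non-constant polynomials, both would be weighted homogeneous, and their common zeros would form a set of critical points of dimension at least $n-2\ge1$. Since $n\ge3$, the variety $F_f$ is simply connected. An invertible regular function thus has regular roots of all orders. Its divisor on a normal completion of $F_f$ is then zero, so the function is constant.
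\end{proof}

\subsection{Equivariant cohomology with compact support}
Let $G=\{z\in\C\mid |z|=1\}$, and let $\mu_T\subset G$ be the subgroup of order $T$. All $G$-spaces below are locally closed, invariant, semi-algebraic subsets of finite-dimensional representations. For such a space $X$, we put
\[H^j_{c,G}(X)=H^j_c\big((X\times S^{2N+1})/G\big),\qquad N>|j|.\]
This does not depend on $N$, vanishes for $j<0$, and defines a graded module over $H^*(BG)=\Z[u]$, where $\deg u=2$. We use the following standard properties. They follow from proper base change and from the Leray spectral sequence with compact support \cite[Chapters~II and~III]{KS90}. All maps are $\Z[u]$-linear.

\begin{enumerate}
\item[(H1)] If $Z\subset X$ is closed and invariant, there is a natural long exact sequence
\[\cdots\to H^{j-1}_{c,G}(Z)\to H^j_{c,G}(X\setminus Z)\to H^j_{c,G}(X)\to H^j_{c,G}(Z)\to\cdots.\]
\item[(H2)] If $X$ admits an equivariant map whose non-empty fibres are all closed half-spaces $\R^k\times\R_{\ge0}$, then $H^*_{c,G}(X)=0$.
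\item[(H3)] If $\pi\colon X'\to X$ is an equivariant complex vector bundle of rank $r$, integration along the fibres is an isomorphism $H^{j+2r}_{c,G}(X')\iso H^j_{c,G}(X)$. It depends only on the map $\pi$ and on the orientation of its fibres. It is compatible with composition, and with restriction over closed subsets of $X$.
\item[(H4)] Let $P$ be a $\mu_T$-space such that $H^*_c(P)$ is concentrated in one degree $k$. Then $H^j_{c,G}(G\times_{\mu_T}P)$ is the group cohomology $H^{j-k}(\mu_T,H^k_c(P))$, and $u$ acts as a generator of $H^2(\mu_T,\Z)$.
\item[(H5)] If $G$ acts trivially on $X$, then $H^*_{c,G}(X)=H^*_c(X)\otimes\Z[u]$, naturally in $X$.
\end{enumerate}

\begin{lemma}\label{Lem:HalfSpace}
Let $b\ge1$, $\alpha\in\C^*$ and $c\in\R$, and let $P=\{\xi\in\C^{I(b)}\mid \re(\alpha f_b(\xi))\ge c\}$.
\begin{enumerate}[$(1)$]
\item If $c>0$, then $H^*_c(P)=0$.
\item If $c\le0$, then $H^*_c(P)$ is concentrated in degree $n_b$, where it is $h$-equivariantly isomorphic to $L_b$.
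\end{enumerate}
\end{lemma}

\begin{proof}
Over a half-plane that does not contain $0$, the map $f_b$ is $h$-equivariantly trivialised by $(\rho,y)\mapsto\rho^q\cdot y$, where $y\in F_b$. If $c>0$, the set $P$ is thus the product of $F_b$ and a closed half-plane. If $c\le0$, its complement $Q$ is the product of $F_b$ and an open half-plane. Poincar\'e duality then gives
\[H^k_c(P)\simeq H_{2n_b-k}(\C^{I(b)},Q)\simeq\widetilde H_{2n_b-k-1}(F_b).\qedhere\]
\end{proof}

\section{Minimal exponent at most one}\label{Sec:Small}

\subsection{The degree function and the volume form}
Give the degree $w_i$ to the variable $x_i$. For $r\in\C[F]\setminus\{0\}$, let $\deg r$ be the least degree of a polynomial representing $r$. A representative has this least degree exactly when its leading form is not divisible by $f$. As $f$ is irreducible, $\deg$ extends to a group homomorphism $\C(F)^*\to\Z$. The graded ring associated with the filtration of $\C[F]$ by degree is $\C[x_1,\dots,x_n]/(f)$.

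For $r\in\C(F)^*$ and a real number $\alpha\ge0$, we put
\[\Vol(r,\alpha)=\int_F|r|^{2\alpha}\,|\omega_f\wedge\overline{\omega_f}|\ \in(0,\infty].\]

\begin{lemma}\label{Lem:Vol}
Let $r\in\C(F)^*$ and $\alpha\ge0$. Assume that $r$ is regular, or that $\alpha$ is smaller than a certain positive constant depending on $r$. Then
\[\Vol(r,\alpha)<\infty\iff\alpha\deg r<d(1-s).\]
\end{lemma}

\begin{proof}
We first describe charts at infinity. The variety
\[X=\{(y,z)\in(\C^n\setminus\{0\})\times\C\mid f(y)=z^d\}\]
is smooth, and so is its divisor $z=0$. The functions $x_j=y_j/z^{w_j}$ and $z$ identify the complement of this divisor with $F\times\C^*$. The vector field $\Xi=\sum w_jy_j\partial_{y_j}+z\partial_z$ is tangent to $X$ and to the divisor, and it becomes $z\partial_z$ on $F\times\C^*$. It is transverse to the slice $S_i=X\cap\{y_i=1\}$. Hence $S_i$ is smooth, $z=0$ defines a smooth divisor $C_i\subset S_i$, and the projection $\pi_i\colon S_i\setminus C_i\to F$ is \'etale, with at most $w_i$ points in each fibre.

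The residue of $dy\wedge dz/(f(y)-z^d)$ is a nowhere vanishing form on $X$. On $F\times\C^*$ it is equal to $\pm z^{d(s-1)}\omega_f\wedge dz$. Contracting it with $\Xi$, we see that $z^{d(s-1)+1}\pi_i^*\omega_f$ extends to a nowhere vanishing form on $S_i$.

We can write $\pi_i^*r=z^{-\deg r}r_1/r_2$, where $r_1,r_2$ are regular on $S_i$ and restrict on $C_i$ to weighted homogeneous polynomials in $y$ not divisible by $f$. If $r$ is regular, we take $r_2=1$. The $\C^*$-orbit of any component of $C_i$ is dense in the irreducible hypersurface $f=0$, so neither $r_1$ nor $r_2$ vanishes on such a component. Up to a smooth positive density, the integrand thus becomes
\begin{equation}\label{Eq:Integrand}
|z|^{2c-2}\,|r_1/r_2|^{2\alpha},\qquad\text{where } c=d(1-s)-\alpha\deg r.
\end{equation}
If $c\le0$, this is not integrable near a general point of $C_i$, so $\Vol(r,\alpha)=\infty$.

Suppose now that $c>0$. The subset of $S_i$ where $|y_j|\le1$ for all $j$ is compact. The images of these $n$ subsets cover $F$, as one sees by choosing $i$ such that $|x_i|^{1/w_i}$ is maximal. It is therefore enough to check that \eqref{Eq:Integrand} is locally integrable. This is clear if $r_2=1$. In general, choose local coordinates $(z,\zeta_1,\dots,\zeta_{n-2})$ at a point of $C_i$ in which $r_2$ is a unit times a Weierstrass polynomial in $\zeta_1$, of degree $k$ say. If $\alpha k<1$, H\"older's inequality bounds the integral of $|r_2|^{-2\alpha}$ with respect to $\zeta_1$, uniformly in the other coordinates, and Fubini's theorem gives the result. The same argument applies at the points outside $C_i$, where $z$ is a unit.
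\end{proof}

\subsection{Recovering the singularity}

\begin{proposition}\label{Prop:Small}
Let $\varphi\colon F_f\iso F_g$ be an isomorphism, and assume that $s(f)\le1$. Then the hypersurfaces $f=0$ and $g=0$ are isomorphic, $s(f)=s(g)$ and $\Delta_f=\Delta_g$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Units}, the finiteness of $\Vol(r,\alpha)$ is preserved by $\varphi$. Lemma~\ref{Lem:Vol} shows that $s<1$ if and only if $\Vol(1,0)<\infty$. It also shows that $s\le1$ if and only if there is some $r\in\C(F)^*$ such that $\Vol(r,\alpha)<\infty$ for all small $\alpha>0$. So $s(f)$ and $s(g)$ are either both smaller than $1$ or both equal to $1$.

In the first case, every non-zero regular function $r$ satisfies
\[\frac{\deg r}{d(1-s)}=\inf\Big\{\frac1\alpha\ \Big|\ \alpha>0,\ \Vol(r,\alpha)<\infty\Big\}.\]
In the second case, a rational function $r$ has negative degree if and only if $\Vol(r,\alpha)<\infty$ for all small $\alpha>0$; and a non-zero homomorphism to $\Z$ is determined, up to a positive factor, by the set on which it is negative. In both cases, $\varphi$ identifies the two degree functions up to a positive factor. The associated graded rings $\C[x]/(f)$ and $\C[x]/(g)$ are thus isomorphic as $\C$-algebras.

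The resulting isomorphism of hypersurfaces sends the singular point to the singular point, so the two germs differ by a local biholomorphism of $(\C^n,0)$. The characteristic polynomial of the monodromy and the log canonical threshold depend only on the germ. When $s\le1$, the latter is equal to $s$ \cite[Proposition~8.14]{Kol97}.
\end{proof}

\begin{remark}\label{Rem:Aut}
If $s>1$, the degree function need not be intrinsic. Take $f=x_1x_2+k(x')$, where $x'=(x_3,\dots,x_n)$; up to a linear change of coordinates, this includes all Pham--Brieskorn polynomials with two exponents equal to $2$. For $m\ge1$, put $x''=(x_3+x_1^m,x_4,\dots,x_n)$. Then
\[(x_1,x_2,x')\mapsto\Big(x_1,\ x_2+\frac{k(x')-k(x'')}{x_1},\ x''\Big)\]
is an automorphism of $F$, and the degree of the pull-back of $x_3$ tends to infinity with $m$.
\end{remark}

\section{Cohomology of spaces of Laurent series}\label{Sec:Loops}

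\subsection{Admissible sets}
Let $K=\C((t))$ and $\cO=\C[[t]]$, and let $v$ be the $t$-adic valuation. An element $z\in G$ acts on $K$ by $x(t)\mapsto x(zt)$. We consider the $G$-invariant set
\[\cU_f=\{x\in K^n\mid f(x)\in1+t\cO\}.\]

\begin{definition}
A $G$-invariant subset $B\subset\cU_f$ is \emph{admissible} if there are integers $r\ge0$ and $M\ge1$ such that $B\subset t^{-r}\cO^n$, such that $B+t^M\cO^n=B$, and such that the image $B_M$ of $B$ in the finite-dimensional vector space $t^{-r}\cO^n/t^M\cO^n$ is Zariski closed. We then put
\[\cH^j(B)=H^{j+2n(M-1)}_{c,G}(B_M).\]
\end{definition}

If $M$ is suitable for $B$, so is $M+1$, and $B_{M+1}\to B_M$ is an equivariant vector bundle of rank $n$. By (H3), the graded $\Z[u]$-module $\cH^*(B)$ does not depend on $M$, and an inclusion $B'\subset B$ of admissible sets gives a restriction map $\cH^*(B)\to\cH^*(B')$.

\begin{definition}
We put $\cH^j(f)=\varprojlim\cH^j(B)$, where $B$ runs over the admissible subsets of $\cU_f$. These groups form a graded $\Z[u]$-module $\cH^*(f)$.
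\end{definition}

For each real number $e\ge0$, let
\[\Lambda_e=\{x\in K^n\mid v(x_i)\ge-q_ie\text{ for all }i\}.\]
For $x\in\Lambda_e$, let $\ini_e(x)\in\C^n$ be the vector whose $i$-th entry is the coefficient of $t^{-q_ie}$ in $x_i$. Coefficients of non-integral powers of $t$ are understood to be zero. If $P$ is a weighted homogeneous polynomial of degree $k$ for the weights $q_i$, then
\begin{equation}\label{Eq:Leading}
v(P(x))\ge-ke,\quad\text{and the coefficient of $t^{-ke}$ in $P(x)$ is }P(\ini_e(x)).
\end{equation}

\begin{example}\label{Ex:BD}
For each integer $D\ge0$, put $B^D=\cU_f\cap\Lambda_D$. By \eqref{Eq:Leading}, the polynomial $f$ and all its derivatives take values in $t^{-D}\cO$ on $\Lambda_D$. If $M>D$, the class of $f(x)$ modulo $t\cO$ thus depends only on the class of $x\in\Lambda_D$ modulo $t^M\cO^n$. Hence $B^D$ is admissible. Every admissible set lies in some $B^D$, so $\cH^j(f)=\varprojlim_D\cH^j(B^D)$.
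\end{example}

\subsection{Invariance under isomorphisms}
Let $\varphi\colon F_f\iso F_g$ be an isomorphism, and denote by $q'_1,\dots,q'_n$ the weights of $g$. The binomial series defines all rational powers of an element of $1+t\cO$. We can therefore define
\[\psi\colon\cU_f\to\cU_g,\qquad\psi(x)=f(x)^{q'}\cdot\varphi\big(f(x)^{-q}\cdot x\big).\]
We have $g\circ\psi=f$. The map $\psi$ is a $G$-equivariant bijection, whose inverse is obtained from $\varphi^{-1}$ in the same way.

\begin{lemma}\label{Lem:Taylor}
For each $r\ge0$, there is an integer $c\ge1$ with the following properties, where $x$ runs over $\cU_f\cap t^{-r}\cO^n$ and $J(x)$ is the Jacobian matrix of $\psi$ at $x$.
\begin{enumerate}[$(1)$]
\item\label{Tay:det} The determinant of $J(x)$ is a unit of $\cO$.
\item\label{Tay:bound} The entries of $\psi(x)$, $J(x)$ and $J(x)^{-1}$ lie in $t^{-c}\cO$. Each of their coefficients is a polynomial in finitely many coefficients of $x$.
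\item\label{Tay:exp} If $m\ge c$ and $\eta\in t^m\cO^n$, then $x+\eta\in\cU_f$ and
\[\psi(x+\eta)-\psi(x)-J(x)\eta\in t^{2m-c}\cO^n.\]
In particular, $\psi(x+t^m\cO^n)\subset\psi(x)+t^{m-c}\cO^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a common denominator of all the $q_i$ and $q'_i$. The components of $\psi$ belong to the ring $\mathcal R=\C[x_1,\dots,x_n][f^{\pm1/N}]$, which is stable under partial derivatives. As $f$ is irreducible, $\mathcal R$ is a domain. Identities in $\mathcal R$ can thus be checked by viewing its elements as holomorphic functions on $\{|f-1|<1\}\subset\C^n$.

The map $(\rho,y)\mapsto\rho^q\cdot y$ identifies this open set with $\{|\rho-1|<1\}\times F_f$, and identifies $dx$ with $\rho^{s(f)-1}d\rho\wedge\omega_f$. The same holds for $g$, and in these coordinates $\psi=\mathrm{id}\times\varphi$. Lemma~\ref{Lem:Units} gives
\[\det J=\gamma f^{s(g)-s(f)},\qquad\gamma\in\C^*.\]
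This proves \eqref{Tay:det}, and shows that $J^{-1}$ has entries in $\mathcal R$.

Every element of $\mathcal R$ is a finite sum of products of a polynomial and a power $f^\alpha$, and $f(x)^\alpha$ is a power series in $f(x)-1\in t\cO$. This gives \eqref{Tay:bound}.

A first-order expansion as in \eqref{Tay:exp} holds for every polynomial, with a suitable constant. In particular, there is $c_0$ such that, for $m>c_0$, we have $f(x+\eta)=f(x)(1+\beta)$, where $v(\beta)\ge m-c_0$ and
\[\beta\equiv f(x)^{-1}df_x(\eta)\pmod{t^{2m-c_0}\cO}.\]
So $x+\eta\in\cU_f$. Since $(1+\beta)^\alpha\equiv1+\alpha\beta\pmod{\beta^2\cO}$, such an expansion also holds for $f^\alpha$. After increasing the constant, it passes to sums and products, and hence to the components of $\psi$.
\end{proof}

\begin{proposition}\label{Prop:Invariance}
If $F_f$ and $F_g$ are isomorphic, then $\cH^*(f)$ and $\cH^*(g)$ are isomorphic graded $\Z[u]$-modules.
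\end{proposition}

\begin{proof}
Let $B\subset\cU_f\cap t^{-r}\cO^n$ be admissible, with $B+t^{M_0}\cO^n=B$, and put $B'=\psi(B)$. Lemma~\ref{Lem:Taylor} provides $r'$ such that $B'\subset t^{-r'}\cO^n$. Choose $c$ such that the lemma holds for $(\psi,r)$ and for $(\psi^{-1},r')$, and let $M\ge\max(M_0+c,3c)$.

For $y\in B'$, we have $\psi^{-1}(y+t^M\cO^n)\subset\psi^{-1}(y)+t^{M-c}\cO^n\subset B$. Hence $B'+t^M\cO^n=B'$. Moreover, $B'$ is the set of $y\in\cU_g\cap t^{-r'}\cO^n$ such that $\psi^{-1}(y)\in B$, so it is defined by polynomial equations in the coefficients of $y$. This shows that $B'$ is admissible. By symmetry, $\psi$ induces a bijection between the admissible subsets of $\cU_f$ and those of $\cU_g$.

The map $\psi$ induces an equivariant morphism $\pi\colon B_{M+c}\to B'_M$. Let us show that it is a vector bundle of rank $nc$. For $y\in B'_M$, let $\tilde y\in B'$ be the representative without terms of degree $\ge M$, and put $x_y=\psi^{-1}(\tilde y)$. Then
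\begin{equation}\label{Eq:Fibre}
\psi^{-1}(\tilde y+t^M\cO^n)=x_y+\Gamma_y,\qquad\text{where }\Gamma_y=J(x_y)^{-1}t^M\cO^n.
\end{equation}
Indeed, both sides are contained in $x_y+t^{M-c}\cO^n$, and for $\eta\in t^{M-c}\cO^n$ we have $\psi(x_y+\eta)\equiv\tilde y+J(x_y)\eta\pmod{t^M\cO^n}$, because $2(M-c)-c\ge M$.

The lattice $\Gamma_y$ contains $t^{M+c}\cO^n$. Since $\det J(x_y)$ is a unit, $\Gamma_y/t^{M+c}\cO^n$ has dimension $nc$ for every $y$. This space is the kernel of the linear map
\[J(x_y)\colon\ t^{M-c}\cO^n/t^{M+c}\cO^n\longrightarrow t^{M-2c}\cO^n/t^M\cO^n,\]
which depends polynomially and equivariantly on $y$. These kernels therefore form an equivariant vector bundle of rank $nc$ over $B'_M$. By \eqref{Eq:Fibre}, the map $x\mapsto(\pi(x),x-x_{\pi(x)})$ identifies $B_{M+c}$ with its total space.

Property (H3) now gives an isomorphism
\[\cH^j(B)=H^{j+2n(M+c-1)}_{c,G}(B_{M+c})\iso H^{j+2n(M-1)}_{c,G}(B'_M)=\cH^j(B').\]
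It does not change if we replace $(M,c)$ by a larger pair $(M',c')$. Indeed, the map $B_{M'+c'}\to B'_M$ factors through $B_{M+c}$ and through $B'_{M'}$, and both factorisations give its fibres their complex orientation. Finally, if $A\subset B$ is admissible, we can use the same pair $(M,c)$ for $A$ and $B$, and then $A_{M+c}=\pi^{-1}(\psi(A)_M)$. The isomorphisms thus commute with restrictions, and pass to the limit.
\end{proof}

\section{Minimal exponent greater than one}\label{Sec:Torsion}

In \S\ref{SubSec:Strata} and \S\ref{SubSec:Torsion}, we assume that $s>1$, and we put
\[\sigma=2(s-1)>0.\]

\subsection{Stratification by the order of a multiplier}\label{SubSec:Strata}
Fix integers $M>D\ge0$, and consider the finite-dimensional representations
\[V=\Lambda_D/t^M\cO^n\quad\text{and}\quad W=\cO/t^{D+1}\cO\]
of $G$. For $(x,\lambda)\in V\times W$, let $\Psi(x,\lambda)$ be the constant term of $\lambda\cdot(f(x)-1)$. By Example~\ref{Ex:BD}, this is a well-defined $G$-invariant polynomial function. For each integer $E$ with $0\le E\le D$, put
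\[Y^E=\{(x,\lambda)\in V\times W\mid x\in\Lambda_E,\ \re\Psi(x,\lambda)\ge0\}.\]
The valuation of $\lambda\in W$ lies in $\{0,\dots,D,\infty\}$. For an interval $S$ of this ordered set, we denote by $Y^E_S$ the subset of $Y^E$ where $v(\lambda)\in S$. We use the abbreviations $Y^E_T$, $Y^E_{\le T}$ and $Y^E_{>T}$, where the last set includes $\lambda=0$. Note that $Y^E_{\le T}$ is open in $Y^E$. For every locally closed, invariant, semi-algebraic subset $Z\subset V\times W$, we write
\[\HH^j(Z)=H^{j+\nu}_{c,G}(Z),\qquad\text{where }\nu=2n(M-1)+2(D+1).\]

\begin{lemma}\label{Lem:Multiplier}
There are isomorphisms $\HH^*(Y^E)\simeq\cH^*(B^E)$, for $0\le E\le D$, which commute with the restriction maps.
\end{lemma}

\begin{proof}
The linear form $\Psi(x,\cdot)$ on $W$ is zero if and only if $f(x)\in1+t\cO$. Hence $Y^E$ contains $(B^E)_M\times W$ as a closed subset, and the non-empty fibres of the projection of the complement to $V$ are closed half-spaces. We conclude by (H1), (H2) and (H3).
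\end{proof}

The next result is a topological form of the principle of stationary phase.

\begin{lemma}\label{Lem:Phase}
For all integers $0\le T\le E\le D$, the restriction $\HH^*(Y^E_T)\to\HH^*(Y^T_T)$ is an isomorphism.
\end{lemma}

\begin{proof}
We have to show that $\HH^*(Y^E_T\setminus Y^T_T)=0$. For $x\in\Lambda_E\setminus\Lambda_T$, let $e$ be the least real number such that $x\in\Lambda_e$. Then $T<e\le E$, and only finitely many values of $e$ occur. The vector $\xi=\ini_e(x)$ is not zero, so it is not a critical point of $f$. Let $i$ be the least index such that $\partial_if(\xi)\ne0$. The pairs $(e,i)$ divide $Y^E_T\setminus Y^T_T$ into finitely many pieces, which are the successive differences of a filtration by closed invariant subsets. By (H1), it suffices to treat one piece.

On the piece indexed by $(e,i)$, we have $v(\partial_if(x))=-(1-q_i)e$, by \eqref{Eq:Leading}. The number
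\[m=(1-q_i)e-T\]
is therefore an integer. It satisfies $-q_ie<m<M$, because $T<e\le D$. Let $\eta\in V$ be the vector whose $i$-th entry is $t^m$ and whose other entries are zero. Adding a multiple of $\eta$ to $x$ changes neither $e$ nor $\xi$, and hence does not change $i$. For $\zeta\in\C$, we have
\[\lambda f(x+\zeta\eta)=\sum_{k\ge0}\frac{\zeta^k}{k!}\,\lambda\,t^{km}\,\partial_i^kf(x).\]
By \eqref{Eq:Leading}, the valuation of the $k$-th term is at least
\[T+km-(1-kq_i)e=(k-1)(e-T).\]
This is positive for $k\ge2$. Denoting by $\lambda_T\ne0$ the leading coefficient of $\lambda$, we obtain
\[\Psi(x+\zeta\eta,\lambda)=\Psi(x,\lambda)+\zeta\,\lambda_T\,\partial_if(\xi).\]
So the non-empty fibres of the equivariant projection from our piece to $(V/\C\eta)\times W$ are closed half-planes, and (H2) applies.
\end{proof}

For each integer $T\ge1$, put
\[\delta_T=2\sum_{i=1}^n\lceil q_iT\rceil+n_T-2T-1.\]
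The number $\delta_T-\sigma T+1$ is a sum of $n$ terms. The $i$-th one is $1$ if $i\in I(T)$, and is $2(\lceil q_iT\rceil-q_iT)$ otherwise. Each lies strictly between $0$ and $2$, so
\begin{equation}\label{Eq:Delta}
\sigma T-1<\delta_T<\sigma T+2n-1.
\end{equation}

\begin{lemma}\label{Lem:Stratum}
For $1\le T\le E\le D$, we have
\[\HH^j(Y^E_T)\simeq H^{j-\delta_T}(\mu_T,L_T).\]
Here a generator of $\mu_T$ acts on $L_T$ by the monodromy $h$, and $u$ acts as a generator of $H^2(\mu_T,\Z)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Phase}, we can take $E=T$. If $x\in\Lambda_T$ and $v(\lambda)=T$, then \eqref{Eq:Leading} gives $\Psi(x,\lambda)=\lambda_Tf_T(\xi)$, where $\xi=\ini_T(x)\in\C^{I(T)}$. So $Y^T_T$ is the product of
\[Z=\{(\xi,\lambda_T)\in\C^{I(T)}\times\C^*\mid\re(\lambda_Tf_T(\xi))\ge0\}\]
and of the representation formed by the other coefficients of $x$ and $\lambda$. The complex dimension of the latter is
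\[R=\sum_i(\lfloor q_iT\rfloor+M)-n_T+D-T=\sum_i\lceil q_iT\rceil+n(M-1)+D-T.\]
An element $z\in G$ multiplies $\lambda_T$ by $z^T$ and $\xi_i$ by $z^{-q_iT}$. Hence $Z=G\times_{\mu_T}(P\times\R_{>0})$, where $P=\{\re f_T\ge0\}$, and the generator $\exp(-2\pi\sqrt{-1}/T)$ of $\mu_T$ acts on $P$ by $h$. By Lemma~\ref{Lem:HalfSpace}, $H^*_c(P\times\R_{>0})$ is $L_T$, placed in degree $n_T+1$. The result follows from (H3) and (H4), since $2R+n_T+1-\nu=\delta_T$.
\end{proof}

\begin{lemma}\label{Lem:Stable}
For $j\le\sigma D-2$, the natural maps
\[\cH^j(f)\longrightarrow\cH^j(B^D)\simeq\HH^j(Y^D)\longleftarrow\HH^j(Y^D_{\le D})\]
are isomorphisms.
\end{lemma}

\begin{proof}
Let $0\le E\le D$. The function $\Psi$ vanishes when $x\in\Lambda_E$ and $v(\lambda)>E$. So $Y^E_{>E}$ is a representation, of complex dimension $\sum_i(\lfloor q_iE\rfloor+M)+D-E$. The module $\HH^*(Y^E_{>E})$ thus starts in degree
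\[2\Big(\sum_i\lfloor q_iE\rfloor+n-E-1\Big)>\sigma E-2.\]
The set $Y^D_{>E}$ is the union of $Y^D_{>D}$ and of the strata $Y^D_T$ with $E<T\le D$. By the previous estimate, Lemma~\ref{Lem:Stratum} and \eqref{Eq:Delta}, we also have $\HH^j(Y^D_{>E})=0$ for $j\le\sigma E-2$. For these $j$, the horizontal maps of the commutative square
\[\begin{array}{ccc}
\HH^j(Y^D_{\le E})&\longrightarrow&\HH^j(Y^D)\\
\downarrow&&\downarrow\\
\HH^j(Y^E_{\le E})&\longrightarrow&\HH^j(Y^E)
\end{array}\]
are isomorphisms, by (H1). Taking $E=D$ settles the second map of the statement. The left vertical map is an isomorphism by Lemma~\ref{Lem:Phase} and the five lemma. So $\cH^j(B^D)\to\cH^j(B^E)$ is an isomorphism whenever $D\ge E$ and $j\le\sigma E-2$. As this holds for all $D$ and $E$, it settles the first map.
\end{proof}

It remains to dispose of the stratum $T=0$.

\begin{lemma}\label{Lem:Split}
There is an isomorphism of graded $\Z[u]$-modules
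\[\HH^*(Y^D_{\le D})\simeq\HH^*(Y^D_0)\oplus\HH^*(Y^D_{[1,D]}),\]
and each $\HH^j(Y^D_0)$ is a free abelian group of finite rank.
\end{lemma}

\begin{proof}
By (H1), the decomposition follows once we know that $\HH^*(Y^D_0)\to\HH^*(Y^D_{\le D})$ is split injective. Composing this map with $\HH^*(Y^D_{\le D})\to\HH^*(Y^D)\to\HH^*(Y^0)$, we get the isomorphism $\HH^*(Y^D_0)\iso\HH^*(Y^0_0)$ of Lemma~\ref{Lem:Phase}, followed by $\HH^*(Y^0_0)\to\HH^*(Y^0)$. It thus suffices to study this last map.

The pair $(Y^0,Y^0_0)$ is the product of a representation and of the pair $(Z,Z^\circ)$, where
\[Z=\{(\xi,\lambda_0)\in\C^n\times\C\mid\re(\lambda_0(f(\xi)-1))\ge0\},\qquad Z^\circ=Z\cap\{\lambda_0\ne0\},\]
and where $G$ acts trivially on $Z$. As in Lemma~\ref{Lem:Multiplier}, we have $H^k_c(Z)\simeq H^{k-2}_c(F)$, which is free of finite rank. Since $Z\setminus Z^\circ=\C^n$, the map $H^k_c(Z^\circ)\to H^k_c(Z)$ is bijective for $k<2n$. By Lemma~\ref{Lem:HalfSpace}, applied with $b=d$, the fibres of $\lambda_0\colon Z^\circ\to\C^*$ have no compactly supported cohomology outside degree $n$. Hence $H^k_c(Z^\circ)=0$ for $k>n+2$, and in particular for $k\ge2n$, because $n\ge3$. So $H^*_c(Z^\circ)$ is a direct summand of $H^*_c(Z)$, and we conclude by (H3) and (H5).
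\end{proof}

\subsection{Torsion at large primes}\label{SubSec:Torsion}
Lemmas~\ref{Lem:Stratum}, \ref{Lem:Stable} and \ref{Lem:Split} show that each $\cH^j(f)$ is a finitely generated abelian group. The following definition therefore makes sense.

\begin{definition}
For a prime $p$ and an integer $j$, we denote by $\tau_p(j)$ the exponent of $p$ in the order of the torsion subgroup of $u^n\cH^j(f)\subset\cH^{j+2n}(f)$.
\end{definition}

We will not determine the connecting maps between the strata. Multiplication by $u^n$ discards the torsion that comes from the strata of index prime to $p$, and the connecting maps between the others do not affect the difference between odd and even degrees.

\begin{proposition}\label{Prop:Torsion}
Let $\theta>0$ be a real number which is not an integer multiple of $s-1$. Then, for every sufficiently large prime $p$,
\[\tau_p\big(2\lfloor\theta p\rfloor+1\big)-\tau_p\big(2\lfloor\theta p\rfloor\big)=\sum_{1\le b<\theta/(s-1)}\varepsilon_b.\]
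\end{proposition}

\begin{proof}
Let $l=\lfloor\theta/(s-1)\rfloor$, so that $\sigma l<2\theta<\sigma(l+1)$. Let $p>l$ be a prime not dividing~$d$, and take
\[D=(l+1)p-1.\]
If $p$ is large enough, the two integers $j=2\lfloor\theta p\rfloor$ and $j=2\lfloor\theta p\rfloor+1$ satisfy
\begin{equation}\label{Eq:Window}
\sigma lp+2n\le j\quad\text{and}\quad j+2n\le\sigma D-2.
\end{equation}
For an interval $S\subset[1,D]$, put $N^*_S=\HH^*(Y^D_S)\otimes\Z_{(p)}$. We write
\[A^*=N^*_{[1,lp]},\qquad N^*=N^*_{[1,D]},\qquad C^*=N^*_{[lp+1,D]},\]
with $A^*=0$ if $l=0$, and we proceed in four steps.

\smallskip
$(i)$ \emph{A single stratum.} If $p$ does not divide $T$, the higher cohomology of $\mu_T$ vanishes after localisation at $p$. By Lemma~\ref{Lem:Stratum}, $N^*_T$ is then concentrated in degree $\delta_T$.

Suppose that $T=bp$, where $1\le b\le l$. As $p\nmid d$, we have $I(T)=I(b)$ and $L_T=L_b$. As $p\nmid b$, we have $\mu_T=\mu_b\times\mu_p$. The factor $\mu_p$ acts on $L_b$ through the powers of $h^b$, and thus trivially. So $(L_b\otimes\Z_{(p)})^{\mu_b}$ is free of rank $\kappa_b$, and
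\[H^k(\mu_T,L_T)\otimes\Z_{(p)}\simeq H^k(\mu_p,\Z_{(p)})^{\kappa_b}.\]
Recall that $\delta_T\equiv n_b+1\pmod2$. For $j>\delta_T$, we find that $N^j_T\simeq(\Z/p)^{\kappa_b}$ if $j+n_b$ is odd, that $N^j_T=0$ otherwise, and that $u\colon N^j_T\to N^{j+2}_T$ is bijective.

\smallskip
$(ii)$ \emph{For $j\ge\sigma lp+2n$, the group $A^j$ is finite and $u\colon A^j\to A^{j+2}$ is bijective. In this range,}
\begin{equation}\label{Eq:Herbrand}
\len(A^{\mathrm{odd}})-\len(A^{\mathrm{even}})=\sum_{b=1}^l\varepsilon_b.
\end{equation}
Indeed, for such $j$ and for $1\le T\le lp$, we have $j-1>\delta_T$, by \eqref{Eq:Delta}. Consider the exact sequences
\[N^{j-1}_T\to N^j_{[1,T-1]}\to N^j_{[1,T]}\to N^j_T\to N^{j+1}_{[1,T-1]}.\]
Using $(i)$, the five lemma and induction on $T$, we see that $N^j_{[1,T]}$ is finite and that $u\colon N^j_{[1,T]}\to N^{j+2}_{[1,T]}$ is bijective. In this range, the long exact sequence therefore closes up into an exact hexagon of finite groups. Hence the difference between the odd and the even lengths is additive over the strata. By $(i)$, the stratum $T=bp$ contributes $(-1)^{n_b}\kappa_b=\varepsilon_b$, and the other strata contribute $0$.

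\smallskip
$(iii)$ \emph{We have $u^nC^*=0$.} No integer $T\in[lp+1,D]$ is divisible by $p$, so each $N^*_T$ is concentrated in degree $\delta_T$. Given any integer $j$, divide $[lp+1,D]$ into the initial interval $S'$ where $\sigma T<j+1$, and the remaining interval $S''$. By \eqref{Eq:Delta}, we have $\delta_T>j$ on $S''$ and $\delta_T<j+2n$ on $S'$. Hence $N^j_{S''}=0$ and $N^{j+2n}_{S'}=0$. As $Y^D_{S'}$ is open in $Y^D_{[lp+1,D]}$, the first equality and (H1) show that $N^j_{S'}\to C^j$ is surjective. The second equality then gives $u^nC^j=0$.

\smallskip
$(iv)$ \emph{Conclusion.} Let $j$ satisfy \eqref{Eq:Window}, and consider the exact sequence
\[C^{j-1}\to A^j\to N^j\to C^j.\]
The first map is zero, since $u^n$ kills its source and is injective on its target. The same holds in all higher degrees, so we can view $A^j$ and $A^{j+2n}$ as subgroups of $N^j$ and $N^{j+2n}$. By $(iii)$ and $(ii)$,
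\[u^nN^j\subset A^{j+2n}=u^nA^j\subset u^nN^j.\]
So $u^nN^j=A^{j+2n}$, which is finite. By Lemmas~\ref{Lem:Stable} and~\ref{Lem:Split}, the group $u^n\cH^j(f)\otimes\Z_{(p)}$ is the direct sum of $u^nN^j$ and of a torsion-free group. Hence $\tau_p(j)=\len(A^{j+2n})$, and the proposition follows from \eqref{Eq:Herbrand}.
\end{proof}

\subsection{The proof of Theorem~\ref{Thm:Main}}

\begin{proof}[Proof of Theorem~$\ref{Thm:Main}$]
If $s(f)\le1$ or $s(g)\le1$, all assertions are given by Proposition~\ref{Prop:Small}. Assume then that $s(f)>1$ and $s(g)>1$. For $\theta>0$, put
\[\Phi_f(\theta)=\sum_{1\le b<\theta/(s(f)-1)}\varepsilon_b(f),\]
and define $\Phi_g$ likewise. By Proposition~\ref{Prop:Invariance}, the numbers $\tau_p(j)$ are the same for $f$ and for $g$. By Proposition~\ref{Prop:Torsion}, the step functions $\Phi_f$ and $\Phi_g$ thus agree outside a discrete set, and so have the same jumps.

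Since $\varepsilon_1=1$, the first jump of $\Phi_f$ is at $s(f)-1$, and that of $\Phi_g$ is at $s(g)-1$. This proves \eqref{Main:s}. Comparing the jumps at $b(s(f)-1)$, we get $\varepsilon_b(f)=\varepsilon_b(g)$ for every $b\ge1$. By Lemma~\ref{Lem:Traces}, this proves \eqref{Main:Delta}.
\end{proof}

\section{Pham--Brieskorn hypersurfaces}\label{Sec:Weights}

Theorem~\ref{Thm:Weights} follows from Theorem~\ref{Thm:Main} by a convexity argument: among all systems of weights at most $\frac12$ with a given characteristic polynomial, a system of reciprocals of integers is the only one with the largest sum.

\begin{proof}[Proof of Theorem~$\ref{Thm:Weights}$]
In this proof, $q_1,\dots,q_n$ are the weights of $g$. For each integer $a\ge2$, let $k_a$ be the number of indices $i$ such that $a_i=a$, and let $J_a$ be the set of indices $i$ such that the reduced fraction $q_i$ has denominator $a$. By Theorem~\ref{Thm:Main} and Lemma~\ref{Lem:Traces}, we have $m_b(f)=m_b(g)$ for all $b$. Taking absolute values, we get
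\[\prod_{a\mid b,\ a\ge2}(a-1)^{k_a}=\prod_{a\mid b,\ a\ge2}\ \prod_{i\in J_a}\Big(\frac1{q_i}-1\Big).\]
By induction on $a$, this gives
\begin{equation}\label{Eq:Products}
\prod_{i\in J_a}\Big(\frac1{q_i}-1\Big)=(a-1)^{k_a}\qquad\text{for each }a\ge2.
\end{equation}

Put $r_i=1-2q_i\in[0,1)$ and $\rho_a=1-\frac2a$, and consider the function
\[\ell(r)=\log\frac{1+r}{1-r}=2\Big(r+\frac{r^3}3+\frac{r^5}5+\cdots\Big).\]
Equation \eqref{Eq:Products} says that $\sum_{i\in J_a}\ell(r_i)=k_a\ell(\rho_a)$. If $a\ge3$ and $i\in J_a$, then $0<r_i\le\rho_a$. Since $r/\ell(r)$ is strictly decreasing on $(0,1)$, we obtain
\begin{equation}\label{Eq:Convex}
\sum_{i\in J_a}r_i\ \ge\ \frac{\rho_a}{\ell(\rho_a)}\sum_{i\in J_a}\ell(r_i)=k_a\rho_a,
\end{equation}
with equality only if $q_i=\frac1a$ for all $i\in J_a$.

We now add these inequalities over all $a\ge3$. As $\rho_2=0$ and $r_i=0$ for $i\in J_2$, the result is $n-2s(g)\ge n-2s(f)$. By Theorem~\ref{Thm:Main}, this is an equality, so equality holds in \eqref{Eq:Convex} for each $a\ge3$. Hence $q_i=\frac1a$ for all $i\in J_a$, and \eqref{Eq:Products} gives $|J_a|=k_a$, for each $a\ge3$. The remaining weights of $f$ and $g$ are equal to $\frac12$, and there are equally many of them.
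\end{proof}

Corollary~\ref{Cor:Homog} is the case $a_1=\dots=a_n=d$. For Corollary~\ref{Cor:Gurjar}, it suffices to observe that rescaling the coordinates sends the hypersurface $\sum x_i^{a_i}+1=0$ onto the Milnor fibre of $\sum x_i^{a_i}$.

\section{Related questions}\label{Sec:Related}

\subsection{Complements of the singular fibres}
Kraft \cite{Kra96} asked whether two irreducible hypersurfaces of $\A^n$ with isomorphic complements must be isomorphic. Poloni \cite{Pol16} found counterexamples for each $n\ge3$. There are none among Pham--Brieskorn hypersurfaces.

\begin{proposition}\label{Prop:Complement}
Let $f$ and $g$ be weighted homogeneous singularities in $n\ge3$ variables, such that $\A^n\setminus\{f=0\}$ and $\A^n\setminus\{g=0\}$ are isomorphic. Then $s(f)=s(g)$ and $\Delta_f=\Delta_g$. If $f=\sum x_i^{a_i}$ and $g=\sum x_i^{b_i}$, then $f$ and $g$ differ by a permutation of the variables.
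\end{proposition}

\begin{proof}
Let $\varphi$ be an isomorphism between the complements. As $f$ and $g$ are irreducible, the groups of invertible functions modulo constants are infinite cyclic, generated by $f$ and by $g$. So $g\circ\varphi=\gamma f^{\pm1}$ for some $\gamma\in\C^*$, and $\varphi$ sends $F_f$ onto $\{g=\gamma\}\simeq F_g$. We can then apply Theorems~\ref{Thm:Main} and~\ref{Thm:Weights}.
\end{proof}

\subsection{Other ground fields}

\begin{proposition}\label{Prop:Fields}
Let $\mathrm k$ be a field of characteristic zero, let $n\ge3$, let $a_i,b_i\ge2$ be integers and let $\alpha_i,\beta_i\in\mathrm k^*$, for $i=1,\dots,n$. If the $\mathrm k$-varieties $\sum\alpha_ix_i^{a_i}=1$ and $\sum\beta_ix_i^{b_i}=1$ are isomorphic, then $(b_1,\dots,b_n)$ is a permutation of $(a_1,\dots,a_n)$.
\end{proposition}

\begin{proof}
The two varieties and an isomorphism between them are defined over a finitely generated subfield of $\mathrm k$, which embeds into $\C$. Over $\C$, rescaling the coordinates reduces the statement to Corollary~\ref{Cor:Gurjar}.
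\end{proof}

\subsection{Weights and moduli}
When $s(f)>1$, two stronger statements are not proved here. We do not know whether $F_f$ determines the weights of $f$ (chosen to be at most $\frac12$) when these are not reciprocals of integers. Nor do we know whether Theorem~\ref{Thm:Main}\eqref{Main:small} holds without its assumption on $s(f)$. The function $\Phi_f$ depends only on the weights, so it cannot distinguish two singularities having the same weights.

\end{document}
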